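# A Nitsche cut finite element method for Stokes flow with Navier slip that converges uniformly up to contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cut finite element methods with Navier boundary conditions are used to simulate bodies that collide in a viscous fluid, yet their error analysis assumes that the mesh resolves the gaps between the bodies. We remove this assumption for the Stokes flow around finitely many smooth rigid bodies of arbitrary shape. We introduce a symmetric Nitsche method with piecewise linear velocity and pressure whose accuracy is governed by $\theta=\max h/\sqrt{H(H+\varepsilon)}$. Here $h$ is the local mesh size, $H$ the local gap width and $\varepsilon\in[0,1]$ the slip length. The relative error is $O(\theta)$ in the energy norm and $O(\theta^2)$ in the resistance matrix, with constants independent of the gaps, the slip length and the cuts. For fixed positive slip length, a mesh of size $h$ therefore captures the lubrication flow in gaps down to order $h^2$, and an example shows that this threshold is sharp. For a body with one degree of freedom we deduce convergence of the motion through any number of collisions and releases. The rate is $h^2|\log h|^2$ on a fixed mesh in three dimensions. On graded meshes it is of second order with the optimal number of unknowns.

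## 1. Introduction

Let rigid bodies $S_1,\dots,S_N$ move with rigid velocity fields $V_1,\dots,V_N$ inside a container in $\mathbb R^d$, $d=2,3$. The wall $S_0$ is at rest, so $V_0=0$. For slow flow, with the viscosity scaled to one, the fluid in the remaining domain $\Omega$ satisfies

$$-\operatorname{div}\sigma(u,p)=f,\qquad \operatorname{div}u=0\qquad\text{in }\Omega,\tag{1.1}$$

$$(u-V_i)\cdot n=0,\qquad \varepsilon\,(2Du\,n)_t+(u-V_i)_t=0\qquad\text{on }\Gamma_i=\partial S_i.\tag{1.2}$$

Here $Du$ is the symmetric gradient, $\sigma(u,p)=2Du-pI$, and $n$ is the outward normal of $\Omega$. The subscript $t$ denotes the tangential part, and $\varepsilon$ is the slip length.

The slip length decides whether smooth bodies can touch. For $\varepsilon=0$ the lubrication force prevents collisions [14], while for $\varepsilon>0$ it is weak enough to allow them [11, 12]. Winter, Schott, Massing and Wall [21] developed a Nitsche cut finite element method for (1.2) that remains stable as $\varepsilon\to0$, and they named contact of submerged bodies as an intended application. Ager, Seitz and Wall [1] built a fluid–structure–contact solver on this boundary treatment. Burman, Fernández and Frei [5] proposed a related Nitsche formulation, in which contact is relaxed to a small mesh-dependent gap. The recent benchmark [7] shows how sensitive such computations become near contact.

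The available error analysis does not reach this regime. As is usual for cut finite elements, [21] assumes that every cut element is a bounded number of steps away from an uncut fluid element. This fails once a gap is thinner than the mesh. Moreover, the error bounds contain Sobolev norms of the solution that blow up as the gap closes. Fernández, Li and Olshanskii [9] recently proved convergence of a cut method for fluid–structure interaction with a deforming interface, for smooth solutions without contact. Gap-independent estimates have been obtained by Li, Li and Yang [16] for fitted graded meshes and the scalar perfect conductivity problem. To our knowledge, the literature contains no gap-uniform error estimate for an unfitted discretization of (1.1)–(1.2), and no convergence rate through contact.

This work provides both. Let $H$ be the local gap width, $h$ the local mesh size, and

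$$\ell=\sqrt{H(H+\varepsilon)},\qquad \theta=\max h/\ell .$$

Let $R$ be the resistance matrix, which maps the velocities of the bodies to the forces and torques they exert on the fluid. Theorems 7.2 and 7.3 show, for $f=0$ and $\theta$ below a fixed threshold, that

$$|||u-u_h|||\le C\theta\,R(V,V)^{1/2},\qquad (1-C\theta^2)R\le R_h\le(1+C\theta^2)R .$$

The constant is independent of the gaps, of $\varepsilon\in[0,1]$ and of the cuts. No regularity of the solution is assumed, and the bodies need not be convex. With slip, $\ell$ is much larger than $H$, so both walls of a gap may pass through the same element. Theorem 8.1 and Corollary 8.2 turn these estimates into convergence rates for trajectories, contact impulses and collision times.

The method combines known components: the Robin terms of Juntunen and Stenberg [15] as used in [21], a lifted penalty of Bassi–Rebay type [2, 17], the ghost penalty [4], and Brezzi–Pitkäranta pressure stabilization [3]. Three ingredients are new:

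- The penalties are rescaled in thin gaps, where the penalty on the normal velocity becomes *weaker* than the usual $1/h$.
- The normal viscous stress is averaged across the gap, so that the contributions of the two walls cancel (Lemma 5.1).
- A weighted $H^2$ estimate shows that the exact solution varies on the scale $\ell$ in every direction (Theorem 6.1).

Related regularity estimates are known for no-slip gaps [8] and for slip in uniformly thin domains [19]. Theorem 6.1 covers variable thickness and the whole transition between these two boundary conditions.

The paper is organized as follows. Section 2 describes the continuous problem and Section 3 the method. Section 4 contains geometric and interpolation estimates. Stability is proved in Section 5, regularity in Section 6, and the error estimates in Section 7. Section 8 treats collision and release, and Section 9 summarizes the results and their limits.

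## 2. The Stokes Problem with Navier Boundary Conditions

### 2.1. Basic Notation and Geometry

The set $S_0$ is the complement of a bounded open container, and $S_1,\dots,S_N$ are compact, with $N\ge1$. These sets are pairwise disjoint, with smallest mutual distance $\delta>0$. Their boundaries $\Gamma_i$ are smooth connected hypersurfaces, and $\Gamma=\bigcup_i\Gamma_i$.

Let $s_i$ be the signed distance to $\Gamma_i$, positive outside $S_i$. We assume that $s_i$ is smooth on $\{|s_i|<r_0\}$ for some $r_0\le1$, with derivatives up to order three bounded by $C_0$. We define

$$H=\min\Big\{\frac{r_0}{4},\ \min_{i\ne j}(s_i+s_j)\Big\},\qquad \ell=\sqrt{H(H+\varepsilon)},\qquad \varepsilon\in[0,1].\tag{2.1}$$

Disjointness gives $s_i+s_j\ge\delta$ on all of $\mathbb R^d$. Note that $H\le\ell\le\sqrt{2H}$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\Gamma$ for those of $L^2(\Gamma)$. Other sets are indicated by subscripts, and $D^2$ is the Hessian. The constants in $\lesssim$ and $\simeq$ depend only on $d,N,r_0,C_0$, the diameter of the container, and the mesh constants and parameter $\gamma$ of Section 3. They do not depend on $\delta$, $\varepsilon$, the mesh size or the positions of the bodies.

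### 2.2. Variational Formulation

A velocity consists of a field $v$ on $\Omega$ and a *rigid part* $W=(W_1,\dots,W_N)$, with $W_0=0$. We denote it by $v$ alone, and put

$$[\![v]\!]=v-W_i\ \text{ on }\Gamma_i,\qquad [\![v]\!]_n=[\![v]\!]\cdot n,\qquad |W|=\max_i\|W_i\|_{C^1(\mathbb R^d\setminus S_0)}.$$

If no rigid part is mentioned, it is zero, and then $[\![v]\!]_n=v_n:=v\cdot n$. The dissipation is

$$\|v\|_E^2=2\|Dv\|^2+\varepsilon^{-1}\|[\![v]\!]\|_\Gamma^2 .$$

The solution of (1.1)–(1.2) minimizes $\frac12\|v\|_E^2-(f,v)$ over solenoidal $H^1$ fields with rigid part $V$ and $[\![v]\!]_n=0$. For $\varepsilon=0$ one requires $[\![v]\!]=0$ and omits all terms containing $\varepsilon^{-1}$.

For each fixed configuration, classical theory gives a solution, unique up to a constant in $p$, which is smooth up to the boundary when $f$ is smooth [13, 20]. We prove estimates for smooth $f$; they extend to $f\in L^2(\Omega)$ by density. For $f=0$, the resistance form is

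$$R(V,W)=\sum_i\int_{\Gamma_i}\sigma(u,p)n\cdot W_i .\tag{2.2}$$

Integration by parts shows that $R$ is symmetric and that $R(V,V)=\|u\|_E^2$.

## 3. A Stabilized Nitsche-type Cut Finite Element Method for Narrow Gaps

### 3.1. Computational Meshes and Cut Finite Element Spaces

We take a conforming, shape-regular simplicial background mesh. The active mesh $\mathcal T_h$ consists of the elements that meet $\Omega$, and $\Omega_h^*$ is their union. Let $X_h$ be the space of continuous piecewise linear functions on $\mathcal T_h$, with nodal basis $\lambda_a$. Let $h_a$ be the largest diameter of an active element at the node $a$, and set

$$h=\sum_a h_a\lambda_a,\qquad \rho=\min\{h,H\},\qquad \theta=\max_{\Omega_h^*}\frac h\ell .$$

We assume that $\theta\le\theta_0$ for a sufficiently small constant $\theta_0\le 1$. We also assume that, for some constant $C_M$,

$$h(x)\le C_Mh(y)\quad\text{whenever }x,y\in\Omega_h^*\text{ and }|x-y|\le \ell(x)/C_M.\tag{3.1}$$

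This covers quasi-uniform meshes and, by Lemma 4.1, graded meshes with $h\simeq\theta\ell$. The active mesh need not have any uncut element near a gap. Distinguishing the cases $h\le H$ and $h>H$ gives

$$h^2\le\rho(\rho+\varepsilon),\qquad\text{hence}\qquad \frac12\le\frac1{\varepsilon+\rho}\le\frac{\rho}{h^2}.\tag{3.2}$$

### 3.2. Weak Imposition of the Navier Condition

**Normal constraint.** With $\omega_a=\Omega\cap B(a,2h_a)$, define an averaging operator, acting componentwise, and a lifting of boundary functions:

$$\Pi\phi=\sum_a\frac{\lambda_a}{|\omega_a|}\int_{\omega_a}\phi,\qquad \mathcal Lg=\sum_a\frac{\mathbf 1_{\omega_a}}{|\omega_a|}\int_\Gamma\lambda_a\,g\,n\otimes n .$$

For every matrix field $M$ they satisfy

$$(\mathcal Lg,M)=\langle g,\ n\cdot(\Pi M)n\rangle .\tag{3.3}$$

The normal terms are

$$a^n(u,v)=-2(\mathcal L[\![u]\!]_n,Dv)-2(Du,\mathcal L[\![v]\!]_n)+4(\mathcal L[\![u]\!]_n,\mathcal L[\![v]\!]_n)+\Big\langle\frac{\rho}{h^2}[\![u]\!]_n,[\![v]\!]_n\Big\rangle .$$

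By (3.3), the first two are Nitsche terms with the averaged normal stress.

**Tangential constraint.** Put $\tau(v)=(2Dv\,n)_t$ and $\kappa=(\varepsilon+\gamma\rho)^{-1}$, where $\gamma\in(0,1]$ is a fixed, sufficiently small parameter. We use the terms of [15, 21] with $h$ replaced by $\rho$:

$$a^t(u,v)=\langle\kappa[\![u]\!]_t,[\![v]\!]_t\rangle-\langle\gamma\rho\kappa\,\tau(u),[\![v]\!]_t\rangle-\langle\gamma\rho\kappa\,[\![u]\!]_t,\tau(v)\rangle-\langle\varepsilon\gamma\rho\kappa\,\tau(u),\tau(v)\rangle .$$

### 3.3. Stabilization, Final Discrete Formulation and Norms

The usual stabilization terms are weighted with $\rho/h$, the local volume fraction of the fluid:

$$j_u(u,v)=\sum_F\int_F\rho\,[\nabla u]_F:[\nabla v]_F,\qquad j_p(p,q)=\int_{\Omega_h^*}\rho h\,\nabla p\cdot\nabla q .$$

Here $F$ runs over the facets shared by two active elements, and $[\cdot]_F$ is the jump. Set

$$a_h(u,v)=2(Du,Dv)+a^n(u,v)+a^t(u,v),\qquad b_h(q,v)=-(q,\operatorname{div}v)+\langle q,[\![v]\!]_n\rangle ,$$

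$$A_h((u,p),(v,q))=a_h(u,v)+b_h(p,v)+b_h(q,u),\qquad J_h((u,p),(v,q))=j_u(u,v)-j_p(p,q).$$

The method seeks $U_h=(u_h,p_h)\in X_h^d\times X_h/\mathbb R$, where $u_h$ has rigid part $V$, such that

$$(A_h+J_h)(U_h,(v,q))=(f,v)\qquad\text{for all }(v,q)\in X_h^d\times X_h/\mathbb R\text{ with zero rigid part.}\tag{3.4}$$

For $f=0$, let $U_h$ and $\tilde U_h$ be the solutions with rigid parts $V$ and $W$. The discrete resistance is the symmetric form

$$R_h(V,W)=(A_h+J_h)(U_h,\tilde U_h).\tag{3.5}$$

By (3.4), it can also be evaluated by testing with the zero field carrying the rigid part $W$. Errors have zero rigid part, and we measure them in the norms

$$|||v|||^2=\|Dv\|^2+\|\rho^{1/2}h^{-1}v_n\|_\Gamma^2+\|(\varepsilon+\rho)^{-1/2}v_t\|_\Gamma^2,\qquad |||v|||_*^2=|||v|||^2+\|\rho^{1/2}Dv\|_\Gamma^2 .$$

By (3.2), $\|v\|_\Gamma\lesssim|||v|||$.

## 4. Preliminary Estimates

### 4.1. Geometry and Useful Inequalities

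**Lemma 4.1 (Gap geometry).**

(i) Within distance $r_0/4$ of $\Omega$, we have $|\nabla H|\lesssim\sqrt H$ and $|\nabla\ell|\lesssim1$.

(ii) There are constants $H_1,c_1>0$ with the following property. Let $x\in\overline\Omega$ and $H(x)\le H_1$. In suitable orthonormal coordinates $(x',z)$ centered at $x$, the part of $\Omega$ in the cylinder $|x'|,|z|<c_1$ is $\{g_-(x')<z<g_+(x')\}$, with $g_\pm$ bounded in $C^3$. Moreover,

$$G:=g_+-g_-\simeq H(x),\qquad |\nabla g_\pm|\lesssim\sqrt{H(x)}\qquad\text{for }|x'|\le c_1\sqrt{H(x)} .$$

**Proof.** Consider a point within distance $r_0/4$ of $\Omega$ at which $s_i+s_j\le r_0/4$. On the ball of radius $r_0/2$ around it, $s_i+s_j$ is nonnegative and bounded in $C^2$. Taylor expansion in the direction of steepest descent gives Glaeser's inequality at that point:

$$|\nabla s_i+\nabla s_j|^2\lesssim s_i+s_j.\tag{4.1}$$

This bounds $\nabla H$. Part (i) follows because $|\nabla\ell|\le|\nabla H|\sqrt{(H+\varepsilon)/H}$.

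For (ii), let $H(x)=s_i(x)+s_j(x)$ and choose $e_z=\nabla s_i(x)$. By (4.1), $\nabla s_j(x)=-e_z+O(\sqrt{H(x)})$. Hence $\Gamma_i$ and $\Gamma_j$ are graphs in a cylinder of fixed size, with $G(0)\simeq H(x)$ and $|\nabla g_\pm(0)|\lesssim\sqrt{H(x)}$. Taylor expansion gives the stated bounds for small $c_1$. If a third solid met the cylinder, (4.1) would give three unit vectors that are pairwise almost opposite. This is impossible for small $H_1$ and $c_1$. ∎

In particular, for a small constant $c$, both $H$ and $\ell$ are comparable to their values at $x$ on $B(x,c\ell(x))$. For $O\subset\Omega$ we write $\Gamma_O=\Gamma\cap\overline O$.

**Lemma 4.2 (Local inequalities).** Let $x\in\overline\Omega$ and $0<r\le c\ell(x)$ with $c$ small, and put $m=\min\{r,H(x)\}$. There is a connected open set $O$ with $\Omega\cap B(x,r)\subset O\subset\Omega\cap B(x,Cr)$ such that

$$|\Omega\cap B(x,r)|\simeq|O|\simeq mr^{d-1},\qquad|\Gamma_O|\lesssim r^{d-1},$$

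$$\inf_{k\in\mathbb R}\|v-k\|_O\lesssim r\|\nabla v\|_O,\qquad m\|v\|_{\Gamma_O}^2\lesssim\|v\|_O^2+m^2\|\nabla v\|_O^2\qquad\text{for }v\in H^1(O).$$

**Proof.** If $H(x)\ge10r$, then $B(x,5r)$ meets at most one solid. We take for $O$ the ball $B(x,r)$ if it lies in $\Omega$. Otherwise we take a cylinder of radius $2r$ and height $3r$ standing on the graph of the nearby boundary.

If $H(x)<10r$, then $H(x)\le H_1$ for small $c$, and we take the *slab* $O=\{|x'|<r,\ g_-<z<g_+\}$. Consider the map

$$\Phi(y)=\big(y',\ g_-(y')+y_d\,G(y')/G(0)\big).\tag{4.2}$$

By Lemma 4.1, it is uniformly bi-Lipschitz from $\{|y'|<r,\ 0<y_d<G(0)\}$ onto $O$.

In each case, $O$ is a uniformly bi-Lipschitz image of a ball or cylinder with diameter $\simeq r$ and height $\simeq m$. This gives the measures of $O$ and $\Gamma_O$. The same description applies to a fixed fraction of $O$ around $x$, which gives the measure of $\Omega\cap B(x,r)$. The Poincaré constant of a convex set is bounded by its diameter. The trace inequality follows by integration along vertical segments. ∎

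For each node $a$, choose $x_a\in\Omega$ with $|x_a-a|\le h_a$. Let $O_a$ be the set of Lemma 4.2 for the center $x_a$ and a radius $Ch_a$. We choose $C$ so that $O_a$ contains $\omega_b$ for all nodes $b$ of the active elements at $a$.

For small $\theta_0$, Lemma 4.1 and (3.1) show that each of $h,H,\rho$ varies by a bounded factor on $O_a$ and on the elements meeting it. The sets $O_a$ therefore have bounded overlap, and each meets a bounded number of elements. For an active element $T$ with node $a$,

$$|\omega_a|\simeq|O_a|\simeq\rho h^{d-1},\qquad|T\cap\Omega|\lesssim\rho h^{d-1},\qquad|T\cap\Gamma|\lesssim h^{d-1}.\tag{4.3}$$

**Lemma 4.3 (Poincaré and Korn inequalities).** Every $v\in H^1(\Omega)^d$ satisfies $\|v\|\lesssim\|Dv\|+\|v\|_\Gamma$. The solution of (1.1)–(1.2) satisfies

$$|V|+\|\nabla u\|\lesssim\|u\|_E\lesssim R(V,V)^{1/2}+\|f\| .$$

**Proof.** Along a line parallel to $e_k$, the derivative of $v_k$ is $(Dv)_{kk}$. Integrating from an endpoint of each segment of the line in $\Omega$, and then over all lines, gives the first claim.

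Next, extend $u$ by $V_i$ to $S_i$. The $k$th component of the extension vanishes in $S_0$, is constant along $e_k$ in each solid, and has jumps of size at most $|[\![u]\!]|$. Its $L^1$ norm is therefore bounded by $C(\|Du\|+\|[\![u]\!]\|_\Gamma)\lesssim\|u\|_E$. Each body contains a ball of fixed radius, so $|V|\lesssim\|u\|_E$.

Since $\operatorname{div}u=0$, we have $2\|Du\|^2=\|\nabla u\|^2+\int_\Gamma(u\cdot\nabla u)\cdot n$. Near $\Gamma_i$ write $u=w+V_i$, where $w$ is solenoidal and tangent to $\Gamma_i$. Then $(w\cdot\nabla w)\cdot n=-(w\cdot\nabla n)\cdot w$ on $\Gamma_i$. The field $V_i\cdot\nabla w-w\cdot\nabla V_i$ is the divergence of an antisymmetric tensor, so it has no flux through $\Gamma_i$. The boundary integral is thus $O(\|[\![u]\!]\|_\Gamma^2+|V|^2)$, which bounds $\|\nabla u\|$.

Finally, for $V=0$ we have $\|u\|_E^2=(f,u)\lesssim\|f\|\,\|u\|_E$. Linearity completes the proof. ∎

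### 4.2. Interpolation Operators

Extension operators need not be uniformly bounded in a thin gap. We therefore interpolate using only values in the fluid.

**Lemma 4.4 (Interpolation).** We have $\|h\nabla q\|^2\lesssim j_p(q,q)$ for $q\in X_h$, and

$$\|\Pi\phi\|+\|h\nabla\Pi\phi\|\lesssim\|\phi\|,\qquad\|\phi-\Pi\phi\|+\|h\nabla(\phi-\Pi\phi)\|+j_p(\Pi\phi,\Pi\phi)^{1/2}\lesssim\|h\nabla\phi\|\tag{4.4}$$

for $\phi\in L^2(\Omega)$ and $\phi\in H^1(\Omega)$, respectively. For $u\in H^2(\Omega)^d$ there is $I_hu\in X_h^d$, to which we give the rigid part of $u$, such that

$$\|h^{-1}(u-I_hu)\|+\|\nabla(u-I_hu)\|+|||u-I_hu|||_*+j_u(I_hu,I_hu)^{1/2}\lesssim\|hD^2u\| .\tag{4.5}$$

**Proof.** The first claim follows from (4.3). On an active element $T$ with node $a$,

$$|\Pi\phi|+h|\nabla\Pi\phi|\lesssim|\omega_a|^{-1/2}\|\phi\|_{O_a}.$$

Apply this to $\phi$ and to $\phi$ minus its mean over $O_a$. Lemma 4.2 and (4.3) then give (4.4).

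Two applications of the Poincaré inequality give affine fields $P_a$ with

$$h^{-1}\|u-P_a\|_{O_a}+\|\nabla(u-P_a)\|_{O_a}\lesssim h\|D^2u\|_{O_a}.\tag{4.6}$$

Set $I_hu=\sum_aP_a(a)\lambda_a$. An affine function has constant gradient, so

$$|P(b)|\lesssim|\omega_b|^{-1/2}\big(\|P\|_{\omega_b}+h\|\nabla P\|_{\omega_b}\big)\qquad\text{for affine }P,$$

however thin $\omega_b$ is. Use this for $P=P_b-P_a$, where $a,b$ are nodes of $T$ and hence $\omega_b\subset O_a\cap O_b$. On $T$ we obtain

$$h^{-1}|I_hu-P_a|+|\nabla(I_hu-P_a)|\lesssim(\rho h^{d-1})^{-1/2}\sum_{b\in T}h\|D^2u\|_{O_b}.$$

The quantities $|T\cap\Omega|$, $\rho|T\cap\Gamma|$ and $\rho|F|$ for facets $F$ of $T$ are all $\lesssim\rho h^{d-1}$. This bounds the contributions of $I_hu-P_a$ to (4.5). For the jump across $F$, we use the same $P_a$ on both sides, with $a$ a node of $F$.

The contributions of $u-P_a$ are bounded by (4.6) and the trace inequality of Lemma 4.2. For the tangential boundary term we also use (3.2). Summation gives (4.5). ∎

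## 5. Continuity and Stability Estimates

In a thin gap, the usual trace argument for the next estimate would require the penalty weight $1/\rho$. This is larger than our weight $\rho/h^2$ by the factor $(h/\rho)^2$. We avoid the loss by treating both walls together.

**Lemma 5.1 (Cancellation across the gap).** For $M\in H^1(\Omega)^{d\times d}$ and $v\in H^1(\Omega)^d$,

$$|\langle n\cdot Mn,v_n\rangle|\lesssim(\|M\|+\|h\nabla M\|)\,|||v||| .\tag{5.1}$$

Consequently, for $q\in H^1(\Omega)$,

$$\|\mathcal Lv_n\|\lesssim|||v|||,\qquad|b_h(q,v)|\lesssim(\|q\|+\|h\nabla q\|)\,|||v||| .\tag{5.2}$$

**Proof.** Write $M=\sum_aM_a$ with $M_a=\lambda_aM$. By bounded overlap it suffices to estimate each term on $O=O_a$. If $O$ is not a slab, then $\rho\simeq h$, and the trace inequality gives the bound.

If $O$ is a slab, then $\rho\simeq H\lesssim h$. On its two faces, $n=\pm e_z+O(\sqrt H)$ and $dS=(1+O(H))\,dx'$. With $\phi=(M_a)_{zz}$, it follows that

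$$\int_{\Gamma_O}(n\cdot M_an)\,v_n=\int_O\big(v_z\,\partial_z\phi+\phi\,\partial_zv_z\big)+O\big(\sqrt H\,\|M_a\|_{\Gamma_O}\|v\|_{\Gamma_O}\big).$$

Here $\partial_zv_z=(Dv)_{zz}$. The trace inequality gives $\sqrt H\|M_a\|_{\Gamma_O}\lesssim\|M\|_O+h\|\nabla M\|_O$, and $h\|\partial_z\phi\|_O$ has the same bound.

It remains to estimate $h^{-1}\|v_z\|_O$. On the faces, $|v_z|\le|v_n|+C\sqrt H|v|$. Integration along vertical segments yields

$$h^{-1}\|v_z\|_O\lesssim\frac{\sqrt H}{h}\|v_n\|_{\Gamma_O}+\frac Hh\big(\|v\|_{\Gamma_O}+\|Dv\|_O\big).$$

This proves (5.1). The first bound in (5.2) follows from (3.3) and (4.4) by duality. The second follows by taking $M=qI$. ∎

**Lemma 5.2 (Inverse estimate).** For $v\in X_h^d$, we have $\|\rho^{1/2}Dv\|_\Gamma^2\lesssim\|Dv\|^2+j_u(v,v)$.

**Proof.** Let $T$ be an active element with node $a$. The open set $O_a$ is connected, and remains so when the mesh faces of codimension two are removed. Hence $T$ is joined to every element $T'$ meeting $O_a$ by a chain of boundedly many such elements, in which neighbors share a facet. Therefore

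$$\big|Dv|_T\big|^2\lesssim\big|Dv|_{T'}\big|^2+\sum_F\big|[\nabla v]_F\big|^2,$$

where the sum is over the facets shared by two elements meeting $O_a$. Multiply by $|T'\cap O_a|$, sum over $T'$ and use (4.3). The result is

$$\rho h^{d-1}\big|Dv|_T\big|^2\lesssim\|Dv\|_{O_a}^2+\sum_F\rho\,\|[\nabla v]_F\|_F^2 .$$

Since $|T\cap\Gamma|\lesssim h^{d-1}$, summation over $T$ proves the claim. ∎

**Theorem 5.3 (Stability).** If $\gamma$ is below a constant independent of $\delta$, $\varepsilon$ and the cuts, then for fields with zero rigid part

$$|a_h(w,v)|\lesssim|||w|||_*\,|||v|||_*\qquad\text{for }w,v\in H^2(\Omega)^d+X_h^d,\tag{5.3}$$

$$|||v|||_*^2+j_u(v,v)+j_p(q,q)\lesssim(A_h+J_h)((v,q),(v,-q))\qquad\text{for }(v,q)\in X_h^d\times X_h.\tag{5.4}$$

Problem (3.4) has a unique solution.

**Proof.** Continuity follows from (5.2) and the bounds $\gamma\rho\kappa\le1$ and $\varepsilon\kappa\le1$. For coercivity, completing the square gives

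$$2\|Dv\|^2-4(\mathcal Lv_n,Dv)+4\|\mathcal Lv_n\|^2=\|Dv\|^2+\|Dv-2\mathcal Lv_n\|^2 .$$

Young's inequality gives

$$a^t(v,v)\ge\tfrac12\|\kappa^{1/2}v_t\|_\Gamma^2-3\gamma\|\rho^{1/2}\tau(v)\|_\Gamma^2 .$$

By Lemma 5.2, the last term is absorbed for small $\gamma$. The $b_h$ terms cancel, and (5.4) follows.

For zero data, (5.4) and Lemma 4.3 give $u_h=0$ on $\Omega$, hence on every active element. They also show that $p_h$ is constant. The linear system is square, so it is uniquely solvable. ∎

## 6. Regularity of the Solution in Narrow Gaps

**Theorem 6.1 (Weighted regularity).** For all $\delta>0$ and $\varepsilon\in[0,1]$, the solution of (1.1)–(1.2) satisfies

$$\|\ell D^2u\|+\|\ell\nabla p\|\lesssim R(V,V)^{1/2}+\|f\| .$$

**Proof.** For $O\subset\Omega$ put

$$e(O)^2=\|\nabla u\|_O^2+\|f\|_O^2+\varepsilon^{-1}\|[\![u]\!]\|_{\Gamma_O}^2+|V|^2(|O|+|\Gamma_O|).$$

For each $x\in\overline\Omega$ we find a set $O\subset\Omega\cap B(x,c\ell(x))$ such that

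$$\ell(x)\big(\|D^2u\|_{\Omega\cap B(x,c'\ell(x))}+\|\nabla p\|_{\Omega\cap B(x,c'\ell(x))}\big)\lesssim e(O),\tag{6.1}$$

with small constants $c>c'>0$. Since $\ell$ is Lipschitz, a Vitali covering by the smaller balls gives sets $O$ with bounded overlap. Summing (6.1) and using Lemma 4.3 then proves the theorem.

Below, $H$ and $\ell$ denote their values at $x$, and $\mu>0$ is a small constant fixed in Step 2. Until then, hidden constants do not depend on $\mu$.

**Step 1. Flattening a gap with $H\le\mu^2\varepsilon$.** In this case $\ell^2\simeq\varepsilon H$ and $\ell\lesssim\varepsilon$. The radius $r=\mu\ell$ satisfies $r\ge H$. Let

$$\Sigma=\{|y'|<r,\ 0<y_d<G(0)\},\qquad O=\Phi(\Sigma),$$

with $\Phi$ from (4.2). Let $\nu$ be the upward unit normal to the images of the planes $y_d=\text{const}$, and let $Q$ be the smallest rotation taking $\nu$ to $e_d$. Lemma 4.1 and $\ell\lesssim\sqrt H$ give

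$$|\nabla\Phi-I|+|Q-I|\lesssim\mu,\qquad|D^2\Phi|+|\nabla Q|\lesssim\ell^{-1},\qquad|D^3\Phi|+|D^2Q|\lesssim\ell^{-2}.\tag{6.2}$$

Let $V_-$ and $V_+$ be the velocities of the lower and upper solid. Define

$$v=Q\,(u-V_-)\circ\Phi,\qquad v_+=Q\,(u-V_+)\circ\Phi,\qquad\pi=p\circ\Phi,$$

$$m=|\nabla v|+|\nabla v_+|+\ell^{-1}(|v|+|v_+|)+\ell H^{-1}|V|+\ell|f\circ\Phi| .$$

Integration along vertical segments from the lower or the upper face gives

$$\ell^{-2}\|u-V_\pm\|_O^2\lesssim\varepsilon^{-1}\|[\![u]\!]\|_{\Gamma_O}^2+\|\nabla(u-V_\pm)\|_O^2 .$$

Also $\ell^2H^{-2}|\Sigma|\lesssim|\Gamma_O|$. Hence $\|m\|_\Sigma\lesssim e(O)$.

Primes denote the first $d-1$ components. Put $s=y_d/G(0)$ and $b(y)=s\,v_d(y',G(0))$. On the upper face $v_d=\nu\cdot(V_+-V_-)$, and on the lower face $v_d=0$. Thus $v_d=b$ on both faces, and

$$|\nabla'b|\lesssim|V|,\qquad|D^2b|\lesssim|V|/H .$$

Moreover, $\partial_db$ is the vertical mean of $\partial_dv_d$, so $\|\nabla b\|_\Sigma+\ell^{-1}\|b\|_\Sigma\lesssim\|m\|_\Sigma$.

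By the chain rule,

$$(2Q\,Du\,\nu)'=\partial_dv'+\nabla'v_d+\mathsf r,\qquad \mathsf r=B_1\nabla v+B_0v .$$

By (6.2), the coefficients satisfy $|B_1|\lesssim\mu$, $|\nabla B_1|+|B_0|\lesssim\ell^{-1}$ and $|\nabla B_0|\lesssim\ell^{-2}$. Define on $\Sigma$

$$\mathsf k=\varepsilon^{-1}\big((1-s)v'-s\,v_+'\big)-\nabla'b-\mathsf r .$$

Since $n=-\nu$ on the lower face and $n=\nu$ on the upper face, (1.1)–(1.2) become

$$-\Delta v+\nabla\pi=\mathsf f,\quad\operatorname{div}v=\mathsf g\quad\text{in }\Sigma,\qquad v_d=b,\quad\partial_dv'=\mathsf k\quad\text{on both faces.}\tag{6.3}$$

The chain rule, (6.2), $(\varepsilon H)^{-1}\simeq\ell^{-2}$ and $\varepsilon^{-1}\lesssim\ell^{-1}$ give

$$|\mathsf f|+|\nabla\mathsf g|+|\nabla\mathsf k|+|D^2b|\lesssim\mu(|D^2v|+|\nabla\pi|)+m/\ell,\qquad|\mathsf k|+|\nabla'b|\lesssim m .\tag{6.4}$$

**Step 2. The estimate in the flat gap.** Write $\{\phi\}$ for the integral of $\phi$ over the upper face minus its integral over the lower face. If $\alpha$ vanishes near the lateral boundary, then

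$$\{\alpha\,\partial_j\zeta\}=\int_\Sigma(\partial_d\alpha\,\partial_j\zeta-\partial_j\alpha\,\partial_d\zeta),\qquad j<d .\tag{6.5}$$

This identity replaces a trace inequality and does not involve the thickness of $\Sigma$.

Choose a cutoff $\chi(y')$ supported in $|y'|<r$, equal to one for $|y'|\le r/2$, with $|D^j\chi|\lesssim r^{-j}$. Put

$$X=\|\chi D^2v\|_\Sigma+\|\chi\nabla\pi\|_\Sigma,\qquad Z=\mu X+C_\mu\ell^{-1}\|m\|_\Sigma,$$

where $C_\mu$ is a sufficiently large constant depending on $\mu$.

We test $\nabla\pi=\mathsf f+\nabla\mathsf g+(\Delta v-\nabla\operatorname{div}v)$ with $\chi^2\nabla\pi$. By the antisymmetry of $\partial_jv_i-\partial_iv_j$,

$$\int_\Sigma\chi^2\nabla\pi\cdot(\Delta v-\nabla\operatorname{div}v)=-2\sum_{i,j}\int_\Sigma\chi\,\partial_j\chi\,\partial_i\pi\,(\partial_jv_i-\partial_iv_j)+\{\chi^2(\mathsf k-\nabla'b)\cdot\nabla'\pi\}.$$

By (6.5) and (6.4), the right side is bounded by $CZ\|\chi\nabla\pi\|_\Sigma$. Hence $\|\chi\nabla\pi\|_\Sigma\lesssim Z$, and (6.3) gives $\|\chi\Delta v\|_\Sigma\lesssim Z$.

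For $\psi$ vanishing near the lateral boundary, two integrations by parts give

$$\|D^2\psi\|_\Sigma^2=\|\Delta\psi\|_\Sigma^2+2\{\nabla'\psi\cdot\nabla'\partial_d\psi\}.$$

For $\psi=\chi(v_d-b)$ the boundary term is zero. For $\psi=\chi v_i$ with $i<d$, we have $\partial_d\psi=\chi\mathsf k_i$ on the faces. Then (6.5) bounds the boundary term by $C\|D^2\psi\|_\Sigma\|\nabla(\chi\mathsf k)\|_\Sigma$. In both cases $\|D^2\psi\|_\Sigma\lesssim Z$.

Altogether $X\lesssim Z$. We fix $\mu$ so small that $\mu X$ is absorbed, and obtain $\ell X\lesssim e(O)$. Transforming back with (6.2) gives (6.1).

**Step 3. The case $H>\mu^2\varepsilon$.** Now $\ell\simeq H$. Let $r=\mu'H$ with a second small constant $\mu'$, so that $B(x,4r)$ meets at most one solid $S_i$. If $B(x,r/8)\subset\Omega$, then (6.1) is the interior estimate for the Stokes equations.

Otherwise we flatten $\Gamma_i$ at the point nearest to $x$ by $\Phi(y)=(y',g(y')+y_d)$, on the half-ball $\Sigma$ of radius $r$. Put $O=\Phi(\Sigma)$, and let $\bar p$ be the mean of $p$ on $O$. We use Nečas' inequality on uniformly Lipschitz domains [13]: the $L^2$ norm of a function with zero mean is bounded by the $H^{-1}$ norm of its gradient. Together with $\varepsilon\lesssim r$, it gives

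$$\|p-\bar p\|_O+r^{-1}\|u-V_i\|_O\le C_{\mu'}\,e(O).$$

Take $Q$ as before, and a cutoff $\chi$ supported in $|y|<r$ and equal to one for $|y|\le r/2$. The functions $v=\chi Q(u-V_i)\circ\Phi$ and $\pi=\chi(p\circ\Phi-\bar p)$ satisfy

$$-\Delta v+\nabla\pi=\mathsf f,\quad\operatorname{div}v=\mathsf g\quad\text{for }y_d>0,\qquad v_d=0,\quad v'=\varepsilon(\partial_dv'-\mathsf k)\quad\text{for }y_d=0 .$$

Here $\mathsf k=v'_{0}\,\partial_d\chi-\chi\mathsf r$, where $v_0=Q(u-V_i)\circ\Phi$ and $\mathsf r$ is its chain-rule remainder as in Step 1. Since $|\nabla\Phi-I|+|Q-I|\lesssim\mu'$,

$$K:=\|\mathsf f\|_\Sigma+\|\nabla\mathsf g\|_\Sigma+\|\nabla\mathsf k\|_\Sigma\lesssim\mu'\big(\|D^2v\|_\Sigma+\|\nabla\pi\|_\Sigma\big)+C_{\mu'}r^{-1}e(O).$$

Differentiate the system with respect to $y_j$, $j<d$, and test with $\partial_jv$:

$$\|\nabla\partial_jv\|_\Sigma^2+\varepsilon^{-1}\|\partial_jv'\|_{\{y_d=0\}}^2=\int_\Sigma(\partial_j\pi\,\partial_j\mathsf g-\mathsf f\cdot\partial_j^2v)-\int_{\{y_d=0\}}\partial_j\mathsf k\cdot\partial_jv' .$$

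For $\varepsilon=0$ both boundary terms are absent. By the half-space version of (6.5), the last term is bounded by $C\|\nabla\mathsf k\|_\Sigma\|\nabla\partial_jv\|_\Sigma$. The function $\partial_j\pi$ has zero mean, so Nečas' inequality gives $\|\partial_j\pi\|_\Sigma\lesssim\|\mathsf f\|_\Sigma+\|\nabla\partial_jv\|_\Sigma$. Thus

$$\|\nabla\partial_jv\|_\Sigma+\|\partial_j\pi\|_\Sigma\lesssim K,$$

uniformly in $\varepsilon$. The remaining derivatives follow successively from

$$\partial_d^2v_d=\partial_d\mathsf g-\partial_d\operatorname{div}'v',\qquad\partial_d\pi=\mathsf f_d+\Delta v_d,\qquad\partial_d^2v'=\nabla'\pi-\mathsf f'-\Delta'v' .$$

Choosing $\mu'$ small and absorbing proves (6.1). ∎

## 7. A Priori Error Estimates

### 7.1. Consistency

For an exact solution $U=(u,p)$, define

$$\eta(U)=\|hD^2u\|+\|h\nabla p\|,\qquad c_h(u,v)=2\langle n\cdot(Du-\Pi Du)n,[\![v]\!]_n\rangle .$$

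**Lemma 7.1 (Weak consistency).** Let $q\in H^1(\Omega)$, and let $v\in H^2(\Omega)^d+X_h^d$ have rigid part $W$. Then

$$A_h(U,(v,q))=(f,v)+\sum_i\int_{\Gamma_i}\sigma(u,p)n\cdot W_i+c_h(u,v).\tag{7.1}$$

If $W=0$, then $|c_h(u,v)|\lesssim\eta(U)\,|||v|||$.

**Proof.** By (1.2) and (3.3), we have $b_h(q,u)=0$ and

$$a^t(u,v)=-\langle\tau(u),[\![v]\!]_t\rangle,\qquad a^n(u,v)=-2\langle n\cdot(\Pi Du)n,[\![v]\!]_n\rangle .$$

The left side of (7.1) therefore equals $(\sigma,\nabla v)-\langle\sigma n,[\![v]\!]\rangle+c_h(u,v)$, with $\sigma=\sigma(u,p)$. Integration by parts gives (7.1). The bound follows from (5.1) and (4.4). ∎

### 7.2. Energy Norm Error Estimate

**Theorem 7.2 (Energy error).** Under the assumptions of Sections 2 and 3, for all $\delta>0$ and $\varepsilon\in[0,1]$,

$$|||u-u_h|||_*+j_u(u_h,u_h)^{1/2}+j_p(p_h,p_h)^{1/2}\lesssim\eta(U)\lesssim\theta\,\big(R(V,V)^{1/2}+\|f\|\big).$$

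**Proof.** The second inequality is Theorem 6.1. For the first, put $\xi=I_hu-u_h$, which has zero rigid part, and $\zeta=\Pi p-p_h$. By (5.4), (3.4) and (7.1),

$$\begin{aligned}|||\xi|||_*^2+j_u(\xi,\xi)+j_p(\zeta,\zeta)\lesssim{}&a_h(I_hu-u,\xi)+b_h(\Pi p-p,\xi)-b_h(\zeta,I_hu-u)\\&+j_u(I_hu,\xi)+j_p(\Pi p,\zeta)+c_h(u,\xi).\end{aligned}$$

Integration by parts and Lemma 4.4 give

$$|b_h(\zeta,I_hu-u)|=|(\nabla\zeta,I_hu-u)|\lesssim j_p(\zeta,\zeta)^{1/2}\eta(U).$$

The other terms are bounded by (5.2), (5.3) and Lemmas 4.4 and 7.1. The right side is thus at most $C\eta(U)$ times the square root of the left side. The triangle inequality and Lemma 4.4 finish the proof. ∎

### 7.3. Second-Order Estimates for the Forces and the Velocity

**Theorem 7.3 (Resistance and $L^2$ error).** Under the same assumptions, for all rigid velocities $V$ and $W$,

$$|R(V,W)-R_h(V,W)|\lesssim\theta^2R(V,V)^{1/2}R(W,W)^{1/2},\tag{7.2}$$

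$$\|u-u_h\|\lesssim\theta^2\big(R(V,V)^{1/2}+\|f\|\big).\tag{7.3}$$

**Proof.** Let $\tilde U=(\tilde u,\tilde p)$ be a second exact solution, with data $(W,\tilde f)$ and approximation $\tilde U_h$. Put $e=u-u_h$ and $\tilde e=\tilde u-\tilde u_h$, and consider

$$\mathcal K=A_h(U-U_h,\tilde U-\tilde U_h)+J_h(U_h,\tilde U_h)-c_h(u,\tilde e)-c_h(\tilde u,e).$$

We claim that $|\mathcal K|\lesssim\eta(U)\eta(\tilde U)$. For the $a_h$, $J_h$ and $c_h$ terms, this follows from Theorem 7.2, (5.3) and Lemma 7.1. For the pressure terms, (3.4) gives $b_h(q,\tilde e)=-j_p(\tilde p_h,q)$ for $q\in X_h$. Hence

$$b_h(p-p_h,\tilde e)=b_h(p-\Pi p,\tilde e)-j_p(\tilde p_h,\Pi p-p_h).$$

This is bounded as claimed by (5.2), (4.4) and Theorem 7.2. The term $b_h(\tilde p-\tilde p_h,e)$ is symmetric.

Now let $f=\tilde f=0$. By (7.1) and the symmetry of $A_h$,

$$A_h(U,\tilde U)=R(V,W),\qquad A_h(U,\tilde U-\tilde U_h)=c_h(u,\tilde e),\qquad A_h(U-U_h,\tilde U)=c_h(\tilde u,e).$$

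Expanding (3.5) gives $R_h(V,W)-R(V,W)=\mathcal K$. Theorem 6.1 then yields (7.2).

For (7.3), let $f$ be arbitrary and take $W=0$ and $\tilde f=e$. Then (7.1) and (3.4) give

$$A_h(U-U_h,\tilde U)=\|e\|^2+c_h(\tilde u,e),\qquad A_h(U-U_h,\tilde U_h)=c_h(u,\tilde u_h)+J_h(U_h,\tilde U_h).$$

Since $\tilde u\cdot n=0$, we have $c_h(u,\tilde u_h)=-c_h(u,\tilde e)$. Thus $\|e\|^2=\mathcal K$. Theorem 6.1 gives $\eta(\tilde U)\lesssim\theta\|e\|$, and (7.3) follows. ∎

**Remark 7.4 (Freely moving bodies).** For small $\theta$, (7.2) shows that $R_h$ is positive definite. Suppose that the forces and torques on all $N$ bodies are prescribed. Then the computed rigid velocities have relative error $O(\theta^2)$ in the norm induced by $R$, however close the bodies are.

**Remark 7.5 (Oseen terms).** Let $V=0$, and add $\sigma_0u+\beta\cdot\nabla u$ to (1.1). Assume that $\sigma_0\ge0$ and $\beta$ are bounded, $\operatorname{div}\beta=0$ and $\beta\cdot n=0$. The corresponding term in $a_h$ is nonnegative on the diagonal. Its contribution to the error equation is bounded by (4.5) and Lemma 4.3. The same lemma bounds $\|\sigma_0u+\beta\cdot\nabla u\|$ by $C\|f\|$, so Theorem 6.1 applies. Theorem 7.2 therefore remains valid, with constants that also depend on $\sigma_0$ and $\|\beta\|_\infty$.

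## 8. Application to Collision and Release

### 8.1. Problem Setup

Let the bodies follow a smooth family of rigid placements parametrized by $\alpha\in[0,1]$. They are disjoint for $\alpha>0$, and contact occurs at $\alpha=0$. Examples are a body falling along an axis and a hinged rigid valve.

Let $V(\alpha)$ be the rigid velocity corresponding to $\dot\alpha=1$, with $|V(\alpha)|\gtrsim1$. Put $\mathcal R(\alpha)=R(V(\alpha),V(\alpha))$, so that $\mathcal R\gtrsim1$ by Lemma 4.3. We assume that

$$Y(\alpha)=\int_0^\alpha\mathcal R$$

is finite, so that a bounded load can close the gap. Corollary 8.2 verifies this for nondegenerate contact with slip.

Let the load $\mathcal F(t,\alpha)$ be bounded, measurable in $t$ and uniformly Lipschitz in $\alpha$. Without inertia, the force balance is $\mathcal R(\alpha)\dot\alpha=\mathcal F+\dot\Lambda$, where $\Lambda$ is the contact impulse. We use its integrated form

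$$Y(\alpha(t))=Y(\alpha_0)+\int_0^t\mathcal F(s,\alpha(s))\,ds+\Lambda(t),\qquad\alpha\ge0 .\tag{8.1}$$

Here $\Lambda$ is continuous and nondecreasing, $\Lambda(0)=0$, and $\Lambda$ is constant on intervals where $\alpha>0$. A similar change of variable underlies the gluey particle model of Maury [18].

As in [5], the discrete contact is relaxed to a position $\alpha_*\in(0,\alpha_0]$. For each $\alpha\in[\alpha_*,1]$, choose a mesh with sufficiently small parameter $\theta(\alpha)$, such that $\mathcal R_h(\alpha)=R_h(V(\alpha),V(\alpha))$ is measurable in $\alpha$. The semidiscrete motion $(\alpha_h,\Lambda_h)$ solves (8.1) with the constraint $\alpha_h\ge\alpha_*$, with $\Lambda_h$ increasing only where $\alpha_h=\alpha_*$, and with $Y$ replaced by

$$Y_h(\alpha)=Y(\alpha_*)+\int_{\alpha_*}^\alpha\mathcal R_h .$$

The constant $Y(\alpha_*)$ cancels from the equation and need not be known. We extend $\mathcal R$ and $\mathcal R_h$ by $1$ for $\alpha>1$. This extension is never used if $\mathcal F\le0$ for $\alpha\ge1$.

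### 8.2. Convergence through Contact

**Theorem 8.1.** Both problems have unique solutions on every interval $[0,T]$, and

$$\max_{[0,T]}\big(|\alpha-\alpha_h|+|\Lambda-\Lambda_h|\big)\le C\,\mathcal D,\qquad\mathcal D=\int_{\alpha_*}^1\theta(\alpha)^2\,\mathcal R(\alpha)\,d\alpha+Y(\alpha_*).$$

Here $C$ also depends on $T$ and the Lipschitz constant of $\mathcal F$, but not on the number of collisions.

Suppose further that the first collision occurs at a time $t_c\in(0,T)$, and that $\mathcal F\le-\mathcal F_0<0$ near $(t_c,0)$. Then, for small $\mathcal D$, the first time at which $\alpha_h=\alpha_*$ differs from $t_c$ by $O(\mathcal D)$.

**Proof.** By (7.2), we have $\mathcal R_h\ge\mathcal R/2$ and $|Y-Y_h|\lesssim\mathcal D$ on $[\alpha_*,\infty)$. In particular, $Y^{-1}$ and $Y_h^{-1}$ are uniformly Lipschitz. Put

$$y(t)=Y(\alpha_0)+\int_0^t\mathcal F(s,\alpha)\,ds,\qquad y_h(t)=Y_h(\alpha_0)+\int_0^t\mathcal F(s,\alpha_h)\,ds .$$

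By Skorokhod's reflection lemma [10], the contact conditions are equivalent to

$$\Lambda(t)=\max_{s\le t}(-y(s))^+,\qquad\Lambda_h(t)=\max_{s\le t}(Y(\alpha_*)-y_h(s))^+ .$$

These maps are Lipschitz in the maximum norm, so Picard iteration gives existence and uniqueness. They also give

$$|\Lambda-\Lambda_h|(t)\le\max_{s\le t}|y-y_h|+\mathcal D,\qquad|y-y_h|(t)\le C\mathcal D+C\int_0^t|\alpha-\alpha_h| .$$

Moreover,

$$|\alpha-\alpha_h|\lesssim|Y(\alpha)-Y(\alpha_h)|\lesssim|y-y_h|+|\Lambda-\Lambda_h|+\mathcal D .$$

Gronwall's lemma proves the first estimate.

For the collision time, note that $y$ is positive before $t_c$ and crosses zero there with slope at most $-\mathcal F_0$. The discrete collision time is the first zero of $y_h-Y(\alpha_*)$. This function differs from $y$ by $O(\mathcal D)$, which gives the claim. ∎

Now let $N=1$ and fix $\varepsilon\in(0,1]$. Assume that the contact at a point $x_c$ is nondegenerate, in the sense that

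$$H(x)\simeq\alpha+|x-x_c|^2\qquad\text{on }\overline\Omega .\tag{8.2}$$

This holds, for example, for a ball that approaches a flat part of the wall transversally and stays away from the rest of the wall. From here on, constants may depend on $\varepsilon$ and on those in (8.2).

**Corollary 8.2 (Rates).** Under (8.2), $Y$ is finite and Theorem 8.1 holds with the following bounds.

(a) On one fixed quasi-uniform background mesh of size $h$, with $\alpha_*=Kh^2$ for a sufficiently large constant $K$,

$$\mathcal D\lesssim h^2|\log h|^2\quad(d=3),\qquad\mathcal D\lesssim h\quad(d=2).$$

(b) On graded meshes with $h\simeq\theta\ell$ and $\alpha_*=\theta^4$, we have $\mathcal D\lesssim\theta^2$. Each of these meshes has $O(\theta^{-d})$ active elements.

**Proof.** By Lemma 4.1 and (8.2), for $k\geq 1$,

$$\int_\Omega H^{-k}+\int_\Gamma H^{1-k}\lesssim1+\int_{|x'|<1}(\alpha+|x'|^2)^{1-k}\,dx' .\tag{8.3}$$

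We first bound $\mathcal R$ with a test field, in the spirit of [11]. Write $V_1=\operatorname{curl}\Psi$ with a polynomial potential satisfying $\Psi(x_c)=0$, so that $|\Psi|\lesssim\sqrt H$. Let $\psi$ be smooth and nondecreasing, with $\psi(s)=s$ for $s\le r_0/4$ and $\psi$ constant for $s\ge r_0/2$. Put

$$\zeta=\frac{\psi(s_0)}{\psi(s_0)+\psi(s_1)},\qquad v=\operatorname{curl}(\zeta\Psi).$$

Since $\zeta=0$ on $\Gamma_0$ and $\zeta=1$ on $\Gamma_1$, the field $v$ is admissible. By (4.1), $|\nabla\zeta|\lesssim H^{-1}$ and $|D^2\zeta|\lesssim H^{-3/2}$. Hence $|v|\lesssim H^{-1/2}$ and $|\nabla v|\lesssim H^{-1}$. The minimum principle and (8.3) with $k=2$ give

$$\mathcal R(\alpha)\lesssim\log(2/\alpha)\quad(d=3),\qquad\mathcal R(\alpha)\lesssim\alpha^{-1/2}\quad(d=2).\tag{8.4}$$

In case (a), $\theta(\alpha)^2\lesssim h^2/\alpha$, which is small for large $K$. Integrating (8.4) gives the stated bounds.

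In case (b), $Y(\theta^4)\lesssim\theta^2$, so $\mathcal D\lesssim\theta^2$. By (4.3), bounded overlap, $\ell\simeq\sqrt H$ and (8.3),

$$\#\mathcal T_h\lesssim\int_\Omega\frac1{\rho h^{d-1}}\lesssim\theta^{-d}\int_\Omega H^{-d/2}+\theta^{1-d}\int_\Omega H^{-(d+1)/2}\lesssim\theta^{-d}+\theta^{1-d}\log(2/\alpha).$$

For $\alpha\ge\theta^4$ this is $O(\theta^{-d})$. ∎

For comparison, a shape-regular mesh with $h\lesssim H$ needs at least $c\int_\Omega H^{-d}\gtrsim\alpha^{(1-d)/2}$ elements. In three dimensions, this count is inversely proportional to the gap.

**Remark 8.3 (The threshold $h\simeq\sqrt\delta$ is sharp).** Let $d=2$, and let a disc approach a flat part $\{z=0\}$ of the wall perpendicularly with unit speed. The gap profile $G$ is even. By mass conservation, the vertical mean of $u_1$ is $\bar u=(k+x_1)/G(x_1)$ for some constant $k$.

On $I=(-\sqrt\delta,\sqrt\delta)$, rescaling shows that the odd part $x_1/G$ has $L^2$ distance $\simeq\delta^{-1/4}$ from the affine functions. By Lemma 4.3 and (8.4),

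$$\|u_1(\cdot,0)-\bar u\|_I\lesssim\sqrt\delta\,\|\nabla u\|\lesssim\delta^{1/4}.$$

Suppose that $I\times\{0\}$ lies in a single element. For small $\delta$, every piecewise affine field $v$ then satisfies

$$\|(u-v)_t\|_\Gamma\gtrsim\delta^{-1/4}\gtrsim\|u\|_E .$$

No method with piecewise affine velocities can have a small relative energy error on such a mesh.

## 9. Conclusions

A cut finite element method for Stokes flow with Navier conditions has to resolve the length $\sqrt{H(H+\varepsilon)}$, which can be far larger than the gap itself. Under this condition, the proposed method has relative error of first order in the energy norm and of second order in the resistance matrix. These estimates hold for any number of smooth bodies, uniformly in their distances, the slip length and the cuts. They yield convergence with rates through collision and release.

The analysis is restricted to linear elements, rigid bodies, exact integration on cut elements and viscous-dominated flow. It controls the hydrodynamic forces but gives no $L^2$ estimate for the pressure. The trajectory estimate concerns one degree of freedom, without inertia or time discretization. Convergence of general many-body trajectories through contact would also require a stability theory for the exact contact dynamics, which we have not established. No numerical experiments are reported.
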